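\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\NN}{\mathcal N}
\newcommand{\ep}{\epsilon}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\Sh}{\mathrm{Sh}}
\DeclareMathOperator{\asdim}{asdim}

\begin{document}

\title{Global cubulations with bounded error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that mapping class groups, and all colorable hierarchically hyperbolic groups, are modeled in their entirety by finite-dimensional CAT(0) cube complexes on which every group element changes combinatorial distances by a uniformly bounded amount. For any $\ep>0$, the model can be chosen so that CAT(0) distances are preserved up to a factor of $1+\ep$ and a bounded error. This gives metrically stable, equivariant models for hulls of arbitrary subsets. The main tool is that a hyperbolic space of asymptotic dimension $n$ embeds in a product of $n+1$ trees with purely additive error. We also show that such a space is roughly isometric to a CAT(0) cube complex with its CAT(0) metric.
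\end{abstract}

\maketitle

\section{Introduction}

In genus at least three, a mapping class group cannot act properly on a finite-dimensional CAT(0) cube complex (Kapovich--Leeb \cite{KL}, Bridson \cite{Bri}). It is nevertheless cubical in two approximate senses. The hull of a finite set is modeled by a cube complex \cite{BHS21}, and Durham--Minsky--Sisto \cite{DMS,DMS25} made these models equivariant up to an additive error that depends on the number of points. Petyt \cite{Pet} modeled the whole group by a single cube complex, on which the group acts with a multiplicative error.

We show that one can have a single complex and an additive error together. The setting is that of \cite{DMS}: a hierarchically hyperbolic group (HHG), in the sense of \cite{BHS19}, is \emph{colorable} if its domains fall into finitely many pairwise transverse families which the group permutes. Mapping class groups of finite type surfaces are colorable \cite{BBF15}, and so are all hyperbolic groups.

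Write $d_p$ for the path metric on a cube complex given by the $\ell^p$ norm on its unit cubes. Thus $d_1$ is the combinatorial metric and $d_2$ is the CAT(0) metric. Here is our main result.

\begin{thmi}\label{thm:main}
Let $G$ be a colorable HHG and let $\ep>0$. There are a finite-dimensional CAT(0) cube complex $\QQ$, a quasimedian quasi-isometry $\Phi:G\to\QQ^{(0)}$ and a constant $C$ such that, for all $g,x,y\in G$,
\begin{enumerate}
\item $|d_1(\Phi(gx),\Phi(gy))-d_1(\Phi(x),\Phi(y))|\le C$, and
\item $d_p(\Phi(gx),\Phi(gy))\le(1+\ep)\,d_p(\Phi(x),\Phi(y))+C$ for every $p\in[1,\infty]$.
\end{enumerate}
\end{thmi}

A \emph{rough isometry} is a quasi-isometry with multiplicative constant $1$. Part (1) says that $G$ has a left-invariant metric, quasi-isometric to a word metric, which is roughly isometric to a CAT(0) cube complex. Theorem \ref{thm:global} below is a more general version.

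The proof rests on a new fact about hyperbolic spaces, in which the metric is prescribed in advance.

\begin{thmi}\label{thm:hyp}
Let $Z$ be a geodesic hyperbolic space with $\asdim Z\le n$.
\begin{enumerate}
\item $Z$ has a roughly isometric embedding in the $\ell^1$ product of $n+1$ simplicial trees.
\item For each $p\in[1,\infty]$ there is a CAT(0) cube complex $\QQ$ of dimension at most $n+1$ such that $Z$ is roughly isometric to $(\QQ,d_p)$.
\end{enumerate}
\end{thmi}

Finite asymptotic dimension is necessary for either conclusion, by \cite{Wri}.

\subsection{Applications}

\subsubsection*{Almost isometric actions}
Theorem \ref{thm:main} can be phrased in terms of an honest group action.

\begin{cori}\label{cor:action}
For every finite type surface $\Sigma$ and $\ep>0$, the group $\MCG(\Sigma)$ acts freely, metrically properly and coboundedly on the vertex set of a finite-dimensional CAT(0) cube complex, in such a way that for some $C$ and all $g,u,v$,
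\[|d_1(gu,gv)-d_1(u,v)|\le C,\qquad d_2(gu,gv)\le(1+\ep)\,d_2(u,v)+C.\]
The same holds for every colorable HHG.
\end{cori}

With $C=0$ the action would be by cubical automorphisms. That is impossible for $\MCG(\Sigma)$ in genus at least three, and for infinite groups with property (T) \cite{NR}. So both obstructions to cubulation disappear once a bounded error is allowed.

\subsubsection*{Hulls of arbitrary sets}
For nonempty $F\subset G$, let $\QQ_F\subset\QQ$ be the smallest convex subcomplex containing $\Phi(F)$. As in \cite{Pet}, this is a model for the hierarchical hull of $F$. These models are stable and equivariant with no restriction on the size of $F$.

\begin{cori}\label{cor:hulls}
In the setting of Theorem \ref{thm:main} there is a constant $C'$ with the following property. Let $g\in G$, and let $F,F'\subset G$ be nonempty, possibly infinite, with $d_{Haus}(gF,F')\le1$. Then $g$ induces a map $\QQ_F\to\QQ_{F'}$ which is a $(1,C')$-quasi-isometry for $d_1$ and a $(1+\ep,C')$-quasi-isometry for every $d_p$.
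\end{cori}

\subsubsection*{Hyperbolic examples}
Theorem \ref{thm:hyp} applies to curve graphs \cite{BF}, to rank one symmetric spaces, and to the Cayley graph of a hyperbolic group for any finite generating set. Each of these, with its own metric, is therefore roughly isometric to a finite-dimensional CAT(0) cube complex with the combinatorial metric, and to another with the CAT(0) metric. In particular, every word metric on a hyperbolic group is within a bounded additive error of a metric that embeds isometrically in $\ell^1$, even if the group has property (T).

\subsection{Earlier models}

Gromov \cite{Gro} showed that $k$ points in a hyperbolic space embed in one tree with an additive error of order $\log k$. Theorem \ref{thm:hyp}(1) removes the dependence on $k$ by using $n+1$ trees. Quasi-isometric embeddings in products of trees are due to Buyalo \cite{Buy} and Buyalo--Dranishnikov--Schroeder \cite{BDS}. Quasi-isometries to cube complexes are due to Haglund--Wise \cite{HW} for hyperbolic groups, and to Petyt \cite{Pet} in finite asymptotic dimension. Two earlier theorems have additive error. Kerr \cite{Ker} proved that quasi-trees are roughly isometric to trees, and Bonk--Schramm \cite{BS} proved that hyperbolic spaces of bounded growth embed, after rescaling, in real hyperbolic space.

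For mapping class groups and residually finite hyperbolic groups, part (1) of Theorem \ref{thm:main} can also be reached by combining Kerr's theorem with the actions on products of quasi-trees studied in \cite{BBF21,Pet}. Our argument uses no separability or residual finiteness, and it supplies the extra control on the trees that part (2) needs.

Haettel--Hoda--Petyt \cite{HHP} constructed an invariant metric of $\ell^\infty$ type on any HHG. Durham--Minsky--Sisto \cite{DMS25} constructed invariant metrics of $\ell^p$ type on colorable HHGs from the models of finite sets, and proved that the one with $p=2$ is asymptotically CAT(0). They record a suggestion of Chatterji and Petyt to work instead with embeddings in products of hyperbolic spaces. We follow that route.

Theorem \ref{thm:main} has limitations. We do not know whether one can take $\ep=0$ for the CAT(0) metric on a mapping class group, as we can in Theorem \ref{thm:hyp}. The dimension of $\QQ$ grows as $\ep\to0$. Finally, our stability is metric, so we do not recover the finer statement of \cite{DMS} that models of finite sets change by boundedly many hyperplanes.

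\subsection{Sketch of proofs}

Fix a basepoint in a hyperbolic space $Z$, and consider the spheres of radii $L,2L,3L,\dots$ about it. A colored cover of $Z$ cuts each sphere into bounded pieces. The shadows of these pieces, slightly adjusted, are the halfspaces of $N$ trees. A radial geodesic enters between $N-n$ and $N$ halfspaces at each sphere. This number fluctuates, which causes a multiplicative error.

We remove the error by choosing the lengths of the edges adaptively. All points of a halfspace have nearly the same past, so they have accumulated nearly the same error. We give the halfspace a long edge if that error is negative, and a short edge otherwise. This keeps the error bounded along all radial geodesics at once. The rule is the familiar device of rounding with error feedback.

A colorable HHG embeds in a product of hyperbolic spaces, and hence in a product of trees. A neighborhood of radius $R$ of the median algebra generated by the image is a cube complex, and it satisfies part (1) of Theorem \ref{thm:main}. For part (2) we must transport paths, since a CAT(0) geodesic can bend around arbitrarily many corners. If $N$ is large then no tree carries much more than its share of a distance. We can therefore transport a path after averaging its speeds over the trees, and averaging does not increase $\ell^p$ length. If $R$ is large, a slight increase in speed keeps the new path inside the complex.

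\subsection{Outline}

Section \ref{sec:background} contains background. Section \ref{sec:trees} concerns a single hyperbolic space, and its results are Theorems \ref{thm:trees} and \ref{thm:exact}. Section \ref{sec:global} uses only the first of these, and proves Theorem \ref{thm:global}. The statements above are deduced in Section \ref{sec:proofs}.

\section{Background}\label{sec:background}

We write $a\approx b$ when $|a-b|$ is bounded independently of the points and group elements involved. The set $\NN_r(U)$ is the union of the closed $r$-balls centered in $U$.

\subsection{Products of trees}

Let $P$ be a finite product of simplicial trees with unit edges, and let $\mu$ be its coordinatewise median. A \textbf{subalgebra} is a set of vertices closed under $\mu$. In any metric space, we call $w$ a \textbf{$c$-center} of three points if $d(x,w)+d(w,y)\le d(x,y)+c$ for each two of them $x,y$.

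\begin{lemma}\label{lem:median}
Let $V\subset P^{(0)}$ be a subalgebra.
\begin{enumerate}
\item The vertices within $d_\infty$-distance $R$ of $V$ form a subalgebra.
\item If $V$ spans a connected graph, then the full subcomplex on $V$ is a CAT(0) cube complex, and its metric $d_1$ agrees on $V$ with that of $P$.
\item A vertex which is a $c$-center of vertices $x,y,z$ for $d_1$ lies within $3c/2$ of $\mu(x,y,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
These facts are standard. For (1), consider triples $(x_a)$ and $(x'_a)$ in a tree, with medians $m\ne m'$. Two of the $x_a$ lie before the first edge of $[m,m']$, and two of the $x'_a$ lie beyond the last. Hence $d(m,m')\le\max_a d(x_a,x'_a)$.

For (2), join distinct $x,y\in V$ by an edge path in $V$ and apply $\mu(x,y,\cdot)$ to it. The first vertex of the image other than $x$ is a neighbor of $x$ in $V$ which is closer to $y$. By induction the graph on $V$ is isometrically embedded. It is thus a median graph, and \cite{Che} applies.

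For (3), a hyperplane separating $w$ from $\mu(x,y,z)$ separates $w$ from two of $x,y,z$, and so contributes $2$ to one of the three excesses.
\end{proof}

We will use the following result of Bowditch \cite[\S4]{Bow} and Fioravanti \cite[Proposition 4.1]{Fio}.

\begin{proposition}\label{prop:approx}
Let $A\subset P^{(0)}$. If $\mu(A,A,A)$ lies in a bounded neighborhood of $A$, then so does the subalgebra generated by $A$.
\end{proposition}

The next lemma is an instance of the hyperconvexity of trees \cite{AP}.

\begin{lemma}\label{lem:select}
Let $y_0,\dots,y_m$ be points of a tree, and let $\rho,\lambda_1,\dots,\lambda_m\ge0$. Suppose that $d(y_s,y_t)\le2\rho+\sum_{s<r\le t}\lambda_r$ whenever $s<t$. Then there are points $z_s$ with $d(z_s,y_s)\le\rho$ and $d(z_{s-1},z_s)\le\lambda_s$.
\end{lemma}

\begin{proof}
For $t\ge s$, let $B_{s,t}$ be the closed ball about $y_t$ of radius $\rho+\sum_{s<r\le t}\lambda_r$. For fixed $s$ these balls intersect pairwise. We choose $z_s\in\bigcap_{t\ge s}B_{s,t}$ inductively, using the Helly property of subtrees. Since $z_{s-1}\in B_{s-1,t}$, the closed $\lambda_s$-ball about $z_{s-1}$ meets each $B_{s,t}$, so $z_s$ can be taken in this ball too.
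\end{proof}

\subsection{Asymptotic dimension}

A family of sets is \textbf{$r$-disjoint} if points in distinct members are more than $r$ apart. We have $\asdim Z\le n$ if, for every $r$, the space $Z$ is covered by $n+1$ uniformly bounded $r$-disjoint families. The following is the Kolmogorov--Ostrand trick, as in \cite{BDLM}.

\begin{lemma}\label{lem:cover}
If $\asdim Z\le n$, then for all $N>n$ and $r>0$ there are uniformly bounded $r$-disjoint families $\UU_1,\dots,\UU_N$ such that every point is covered by at least $N-n$ of them.
\end{lemma}

\begin{proof}
We induct on $N$. Take $N$ such families that are $3r$-disjoint, and replace each member by its $r$-neighborhood. Form one more family as follows. For each set $S$ of $N-n$ indices and each choice of original members $U_j\in\UU_j$, $j\in S$, take $\bigcap_{j\in S}U_j$ and remove the enlarged members of all families with index outside $S$. These sets are $r$-disjoint. They cover every point that lies in only $N-n$ of the enlarged families.
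\end{proof}

\subsection{Colorable HHGs}

A map is \textbf{quasimedian} if it preserves coarse medians up to bounded error. An isometry $g$ of $\prod_iZ_i$ \textbf{permutes the factors} if there are a permutation $i\mapsto g(i)$ and isometries $g_i:Z_i\to Z_{g(i)}$ with $(gx)_{g(i)}=g_i(x_i)$. We need only one fact about HHGs.

\begin{theorem}\label{thm:HP}
Let $G$ be a colorable HHG. There are geodesic hyperbolic spaces $Z_1,\dots,Z_\chi$ of finite asymptotic dimension, and an action of $G$ on $\prod_iZ_i$ permuting the factors, whose orbit maps are quasimedian quasi-isometric embeddings.
\end{theorem}

The spaces $Z_i$ are the quasi-trees of metric spaces of \cite{BBF15}, and the embedding is \cite[Theorem 3.1]{HP}. Their asymptotic dimension is finite by \cite{BBF15,BHS17}; see \cite[Proposition 4.10 and the proof of Theorem 4.11]{Pet}.

\section{Balanced trees}\label{sec:trees}

Fix a geodesic hyperbolic space $Z$ with $\asdim Z\le n$. We prove two theorems about it.

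\begin{theorem}\label{thm:trees}
For every $N>n$ there are simplicial trees $T_1,\dots,T_N$, maps $\phi_j:Z\to T_j^{(0)}$ and a constant $C$ such that, for all $x,y\in Z$,
\begin{enumerate}
\item $\bigl|\sum_jd(\phi_j(x),\phi_j(y))-d(x,y)\bigr|\le C$, and
\item $d(\phi_j(x),\phi_j(y))\le d(x,y)/(N-n)+C$ for each $j$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:exact}
For every $p\in[1,\infty]$ there is a rough isometry $Z\to(\QQ,d_p)$, where $\QQ$ is a CAT(0) cube complex of dimension at most $n+1$.
\end{theorem}

\subsection{Shadows and halfspaces}

The construction in this subsection is a variant of the one in \cite{Buy,BDS}.

Fix $o\in Z$, and write $(x|y)=\frac12(d(o,x)+d(o,y)-d(x,y))$. Choose $\delta\ge1$ so that, on any geodesics $[o,x]$ and $[o,y]$, the points at distance $t\le(x|y)$ from $o$ are within $\delta$ of each other. Let $\UU_1,\dots,\UU_N$ be given by Lemma \ref{lem:cover} with $r=5\delta$, and let $D$ bound the diameters of their members. Fix an integer $L\ge D+6\delta$ divisible by $N(N-n)$.

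For each $x\in Z$ choose a geodesic $[o,x]$. The \textbf{height} of $x$ is $h(x)=\lfloor d(o,x)/L\rfloor$. For $0\le k\le h(x)$, let $x_k\in[o,x]$ be the point at distance $kL$ from $o$. If $d(x_k,y_k)\le L$ then $(x_k|y_k)\ge(k-1)L$. Thus
\begin{equation}\label{eq:contract}
d(x_k,y_k)\le L\quad\Longrightarrow\quad d(x_l,y_l)\le\delta\ \text{ for all } l<k.
\end{equation}

For $U\in\UU_j$ and $k\ge1$, define the \textbf{shadow} and the \textbf{wide shadow}, of color $j$ and level $k$, by
\[\Sh(U,k)=\{x: h(x)\ge k,\ x_k\in U\},\qquad \Sh^+(U,k)=\Sh(\NN_{2\delta}(U),k).\]
Let $\sim_{j,k}$ be the equivalence relation on $Z$ generated by lying in a common wide shadow of color $j$ and level greater than $k$.

\begin{lemma}\label{lem:chain}
If $x\sim_{j,k}y$ and $x\ne y$, then $h(x),h(y)>k$ and $d(x_k,y_k)\le\delta$.
\end{lemma}

\begin{proof}
Join $x$ to $y$ by finitely many steps, each within a wide shadow of color $j$ and level in $\{k+1,\dots,k+m\}$. All points involved have height greater than $k$. We induct on $m$, for all $k$ simultaneously. Call a step \emph{low} if its level is $k+1$.

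If $z,z'$ are the ends of a run of steps that are not low, then $d(z_{k+1},z'_{k+1})\le\delta$ by induction. When $m=1$ there are no such steps. It follows that the members of $\UU_j$ used in two successive low steps contain points at most $5\delta$ apart. So all low steps use the same member, and $d(x_{k+1},y_{k+1})\le D+6\delta\le L$. Now apply \eqref{eq:contract}.
\end{proof}

For each nonempty shadow $\Sh(U,k)$ with $U\in\UU_j$, let $H(j,U,k)$ be the union of the $\sim_{j,k}$-classes that meet it. We call this a \textbf{halfspace} of color $j$ and level $k$. Halfspaces with different labels $(j,U,k)$ count as different. Let $\HH_j(x)$ be the set of halfspaces of color $j$ containing $x$.

\begin{lemma}\label{lem:half}
Let $H=H(j,U,k)$.
\begin{enumerate}
\item If $x\in H$ then $h(x)\ge k$ and $x_k\in\NN_\delta(U)$. If $x,y\in H$ then $d(x_k,y_k)\le L$.
\item If $h(x)\ge k$, then $x$ lies in at most one halfspace of level $k$ of each color, and in at least $N-n$ of level $k$ in total.
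\item Each halfspace of color $j$ and level less than $k$ either contains $\Sh^+(U,k)$ or misses it. In particular it contains $H$ or misses it.
\item If $k\le h(x),h(y)$ and $d(x_l,y_l)\le\delta$ for all $l\le k$, then $\HH_j(x)\triangle\HH_j(y)$ has at most one member of level at most $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma \ref{lem:chain}, and (2) follows from (1) and the choice of the $\UU_j$. Part (3) holds because $\Sh^+(U,k)$ contains $H$ and lies in one $\sim_{j,l}$-class for each $l<k$.

For (4), let $H(j,U',l)$ be a member of $\HH_j(x)\cup\HH_j(y)$ with $l\le k$ as large as possible; if there is none we are done. By (1), both $x$ and $y$ lie in $\Sh^+(U',l)$. By (3), $\HH_j(x)$ and $\HH_j(y)$ agree below level $l$. Since $\UU_j$ is $5\delta$-disjoint, neither set has another member of level $l$.
\end{proof}

Let $T_j$ have as vertices a root and the halfspaces of color $j$. Join each $H$ to its \emph{parent}, which is the halfspace of color $j$ of greatest level among those of lower level that contain $H$, or the root if there is none. By Lemma \ref{lem:half}(3), $T_j$ is a tree and $\HH_j(x)$ is a path starting next to the root. Let $\phi_j(x)$ be its last vertex, or the root if $\HH_j(x)$ is empty.

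Suppose that each halfspace $H$ has been given an integer \textbf{weight} $w(H)\in[1,M]$. Subdivide the edge from $H$ to its parent into $w(H)$ unit edges. Then $d(\phi_j(x),\phi_j(y))$ is the total weight of $\HH_j(x)\triangle\HH_j(y)$. Let $\sigma^j_k(x)$ be the total weight of the members of $\HH_j(x)$ of level at most $k$.

\begin{lemma}\label{lem:distance}
Let $x,y\in Z$ and $b=\lfloor(x|y)/L\rfloor$. Then
\[d(x,y)\approx(h(x)+h(y)-2b)L,\]
and up to an error of at most $2M$,
\[d(\phi_j(x),\phi_j(y))\approx\bigl(\sigma^j_{h(x)}(x)-\sigma^j_b(x)\bigr)+\bigl(\sigma^j_{h(y)}(y)-\sigma^j_b(y)\bigr).\]
\end{lemma}

\begin{proof}
The first formula is immediate. By Lemma \ref{lem:half}(4), levels up to $b$ contribute at most one member to $\HH_j(x)\triangle\HH_j(y)$. If $x$ and $y$ share a halfspace of level $l$, then $(x|y)\ge(x_l|y_l)\ge(l-1)L$, so $l\le b+1$. The second formula follows.
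\end{proof}

\subsection{Choosing the weights}

Pick a point $x^H$ in each halfspace $H$. If $H$ has level $k$, then \eqref{eq:contract} and parts (1) and (4) of Lemma \ref{lem:half} give:
\begin{equation}\label{eq:past}
\text{for $x\in H$, at most $N$ halfspaces of level $<k$ separate $x$ from $x^H$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:trees}]
Let $M=L/(N-n)$. For $0\le k\le h(x)$, define the error
\[e_k(x)=\sum_j\sigma^j_k(x)-kL.\]
It involves only weights of level at most $k$, so we may define the weights by induction on the level. For $H$ of level $k$, set
\[w(H)=\begin{cases}M&\text{if }e_{k-1}(x^H)<0,\\ L/N&\text{otherwise.}\end{cases}\]

Let $1\le k\le h(x)$. By \eqref{eq:past}, every $H$ of level $k$ containing $x$ satisfies $|e_{k-1}(x)-e_{k-1}(x^H)|\le NM$. If $e_{k-1}(x)<-NM$, then all these halfspaces have weight $M$. There are at least $N-n$ of them, so $e_k(x)\ge e_{k-1}(x)$. If $e_{k-1}(x)>NM$, then they all have weight $L/N$. There are at most $N$ of them, so $e_k(x)\le e_{k-1}(x)$. In every case $|e_k(x)-e_{k-1}(x)|\le NM$. Since $e_0(x)=0$, induction gives
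\[|e_k(x)|\le2NM.\]

Summing the second formula of Lemma \ref{lem:distance} over $j$ now proves (1). For (2), the same lemma bounds $d(\phi_j(x),\phi_j(y))$ by $(h(x)+h(y)-2b+2)M$.
\end{proof}

\subsection{The other cubical metrics}

To prove Theorem \ref{thm:exact}, we run the same rule with the error measured in the metric $d_p$. Take $N=n+1$ and $M=NL$, and allow the weights $1$ and $M$. Note that $N\le L$.

A finite set $I$ of halfspaces is a \textbf{configuration} if its members intersect pairwise and, for each $H\in I$, every halfspace containing $H$ of lower level than $H$ belongs to $I$. In each color a configuration is a path from the root. It is therefore a vertex of the product of the unsubdivided trees, where the median is given by majority vote. Configurations are closed under majority vote. Removing a member of greatest level leaves a configuration, so they span a connected graph. By Lemma \ref{lem:median}(2) they span a CAT(0) cube complex of dimension at most $N$.

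Stretch each edge labeled $H$ to length $w(H)$, and subdivide into unit cubes. The result is a CAT(0) cube complex $\QQ$, in which $d_1(I,I')$ is the total weight of $I\triangle I'$, and $d_1/N\le d_p\le d_1$. For $k\le h(x)$, the halfspaces of level at most $k$ containing $x$ form a configuration $I_k(x)$. Set $\Phi(x)=I_{h(x)}(x)$. By Lemma \ref{lem:half}(4),
\begin{equation}\label{eq:truncate}
d_1(I_k(x),\Phi(x_k))\le NM.
\end{equation}

\begin{lemma}\label{lem:qi}
The map $\Phi:Z\to(\QQ,d_p)$ is a quasi-isometry, with constants independent of the choice of weights in $\{1,M\}$.
\end{lemma}

\begin{proof}
It is a quasi-isometric embedding by Lemmas \ref{lem:half}(2) and \ref{lem:distance}. It remains to show that every configuration $I\neq\emptyset$ is near the image. Let $H\in I$ have greatest level $k$, and let $x\in H$. By \eqref{eq:truncate} it suffices to bound $|I\triangle I_k(x)|$.

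At most $2N$ members of $I\triangle I_k(x)$ have level $k$. A member $H(j,U,l)$ with $l<k$ meets $H$ but does not contain it. Since it meets $H$, \eqref{eq:contract} gives $H\subset\Sh^+(U,l)$. By Lemma \ref{lem:half}(3) there is then no member of color $j$ and lower level, and by $5\delta$-disjointness there is no other of color $j$ and level $l$. So $|I\triangle I_k(x)|\le3N$.
\end{proof}

By the Morse lemma, $\Phi$ takes geodesics uniformly close to $d_p$-geodesics. Hence, uniformly in the weights,
\begin{equation}\label{eq:additive}
d_p(\Phi(x),\Phi(y))\approx d_p(\Phi(x),\Phi(z))+d_p(\Phi(z),\Phi(y))\quad\text{for }z\in[x,y].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Define $e_k(x)=d_p(\emptyset,I_k(x))-kL$. Forgetting the halfspaces of level greater than $k$ is a $1$-Lipschitz retraction of $(\QQ,d_p)$, so $e_k(x)$ depends only on the weights of level at most $k$. For $H$ of level $k$, set $w(H)=M$ if $e_{k-1}(x^H)<0$, and $w(H)=1$ otherwise.

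As before, \eqref{eq:past} gives $|e_{k-1}(x)-e_{k-1}(x^H)|\le NM$ for $x\in H$. Also $|e_k(x)-e_{k-1}(x)|\le2NM$. By \eqref{eq:truncate} and \eqref{eq:additive}, there is a constant $C$ such that for $k\le l\le h(x)$,
\[\bigl|e_l(x)-e_k(x)-d_p(I_k(x),I_l(x))+(l-k)L\bigr|\le C.\]

Suppose that $e_l(x)<-NM$, and let $k$ be least such that $e_k(x),\dots,e_l(x)$ are all less than $-NM$. Then $k\ge1$ and $e_k(x)\ge-3NM$. Every halfspace containing $x$ with level in $(k,l]$ has weight $M$, and there is at least one at each level. So $d_p(I_k(x),I_l(x))\ge(l-k)M/N=(l-k)L$, and $e_l(x)\ge-3NM-C$.

If $e_l(x)>NM$ we argue in the same way. The weights in question are now $1$, so $d_p(I_k(x),I_l(x))\le(l-k)N\le(l-k)L$, and $e_l(x)\le3NM+C$.

Thus $d_p(\Phi(o),\Phi(x))\approx d(o,x)$ for all $x$. Given $x,y$, let $z$ be a point uniformly close to all sides of a triangle with vertices $o,x,y$. Applying \eqref{eq:additive} to the three sides gives
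\[d_p(\Phi(x),\Phi(y))\approx d(o,x)+d(o,y)-2d(o,z)\approx d(x,y).\qedhere\]
\end{proof}

\section{Global cubulations}\label{sec:global}

Let $Z_1,\dots,Z_\chi$ be geodesic hyperbolic spaces of asymptotic dimension at most $n$, and give $Z=\prod_iZ_i$ the metric $d=\sum_id_{Z_i}$. Let $X\subset Z$ be nonempty. Assume that, for some $c$,
\begin{itemize}
\item any two points of $X$ are joined by a finite sequence in $X$ with steps of length at most $c$, and
\item any three points of $X$ have a $c$-center in $X$.
\end{itemize}
Let $G$ act on $Z$, permuting the factors and preserving $X$.

\begin{theorem}\label{thm:global}
For each $\ep>0$ there are a finite-dimensional CAT(0) cube complex $\QQ$, a map $\Phi:X\to\QQ^{(0)}$ and a constant $C$ such that
\begin{enumerate}
\item $\Phi:(X,d)\to(\QQ,d_1)$ is a rough isometry, and
\item $d_p(\Phi(gx),\Phi(gy))\le(1+\ep)\,d_p(\Phi(x),\Phi(y))+C$ for all $g\in G$, $x,y\in X$ and $p\in[1,\infty]$.
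\end{enumerate}
\end{theorem}

The proof occupies this section.

\subsection{The cube complex}

We may assume $\ep<1$. Let $\eta=\ep/(2\chi)$, and choose $N>n$ with $N/(N-n)\le1+\eta$. Theorem \ref{thm:trees} gives trees $T_{i1},\dots,T_{iN}$ for each $Z_i$. Let $P=\prod_{i,j}T_{ij}$, and let $\Phi:X\to P^{(0)}$ be the product of the resulting maps. For $u,v\in P$, write $d_{ij}(u,v)$ for their distance in $T_{ij}$, and put
\[\bar d_i(u,v)=\frac1N\sum_jd_{ij}(u,v).\]

By Theorem \ref{thm:trees}(1), $\Phi$ is a roughly isometric embedding in $(P,d_1)$. It takes $c$-centers to $c'$-centers for some $c'$. By Lemma \ref{lem:median}(3) and Proposition \ref{prop:approx}, the subalgebra generated by $\Phi(X)$ is at finite Hausdorff distance from $\Phi(X)$. In particular it is coarsely connected. As in \cite{HP}, the vertices in a large enough $d_\infty$-neighborhood of it form a subalgebra $V_0$ which spans a connected graph.

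For an integer $R\ge0$, let $V_R$ be the set of vertices within $d_\infty$-distance $R$ of $V_0$, and let $\QQ_R$ be the full subcomplex on $V_R$. By Lemma \ref{lem:median}, $\QQ_R$ is a CAT(0) cube complex of dimension at most $\chi N$, and $\Phi:X\to(\QQ_R,d_1)$ is a rough isometry. So part (1) of the theorem holds for every $R$.

For each $u\in V_0$ choose $x(u)\in X$ with $\Phi(x(u))$ uniformly close to $u$. For $g\in G$ define $\hat g:V_0\to V_0$ by $\hat gu=\Phi(g\,x(u))$. Then $\hat g\Phi(x)$ is uniformly close to $\Phi(gx)$. Apply Theorem \ref{thm:trees}(2) in $Z_{g(i)}$ and Theorem \ref{thm:trees}(1) in $Z_i$. This gives a constant $C_0$ such that
\begin{equation}\label{eq:share}
d_{g(i)j}(\hat gu,\hat gv)\le(1+\eta)\,\bar d_i(u,v)+C_0
\end{equation}
for all $g,i,j$ and all $u,v\in V_0$. Since $C_0$ does not depend on $R$, we can fix $R$ so large that
\begin{equation}\label{eq:R}
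(1-\eta)(2R+3)+C_0\le2(R-2).
\end{equation}
Set $\QQ=\QQ_R$.

\subsection{Tracking a path}

We first accompany an arbitrary path in $\QQ$ by a monotone path in $\QQ_0$.

\begin{lemma}\label{lem:track}
Let $u,v\in V_0$ be joined by a path in $\QQ$ of $d_p$-length $\ell$. There are sequences $\gamma_0,\dots,\gamma_m$ in $P$ and $b_0,\dots,b_m$ in $V_0$, both running from $u$ to $v$ and moving by at most $1$ in each tree at each step, such that
\begin{enumerate}
\item $\sum_r\bigl\|(d_{ij}(\gamma_{r-1},\gamma_r))_{i,j}\bigr\|_p\le\ell$;
\item in each tree, $b_s$ moves monotonically along the geodesic from $u$ to $v$;
\item $d_{ij}(b_s,b_t)\le\sum_{s<r\le t}d_{ij}(\gamma_{r-1},\gamma_r)+2R+3$ for all $s<t$ and all $i,j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose points $\gamma_s$ cutting the path into pieces of length at most $1$. They satisfy (1). Choose $a_s\in V_0$ within $R+1$ of $\gamma_s$ in every tree, starting with $u$ and ending with $v$. Define $b_0=u$ and $b_s=\mu(b_{s-1},a_s,v)\in V_0$.

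In each tree, $b_s$ is the farthest from $u$ among the projections of $a_0,\dots,a_s$ to $[u,v]$. This gives (2). It also gives, for $s<t$,
\[d_{ij}(b_s,b_t)\le\max_{s<r\le t}d_{ij}(a_s,a_r)\le\sum_{s<r\le t}d_{ij}(\gamma_{r-1},\gamma_r)+2R+2.\]

The steps of $b_s$ may be long, so we refine both sequences. Replace step $s$ by one step in which only $\gamma$ moves, followed by steps in which only $b$ moves, along an edge geodesic of $\QQ_0$ from $b_{s-1}$ to $b_s$. This geodesic is monotone in each tree by Lemma \ref{lem:median}(2), so (1) and (2) persist. Whenever $\gamma$ is at the old $\gamma_s$, the point $b$ lies between the old $b_{s-1}$ and $b_s$. Hence the last inequality worsens by at most $1$, which gives (3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}

It remains to prove (2). Let $g\in G$, and let $u,v\in V_0$ be joined by a path in $\QQ$ of $d_p$-length $\ell$. It suffices to show that
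\begin{equation}\label{eq:goal}
d_p(\hat gu,\hat gv)\le(1+\ep)\ell+2\chi NR.
\end{equation}

Take the sequences from Lemma \ref{lem:track}, and define
\[\alpha_i(r)=\bar d_i(\gamma_{r-1},\gamma_r),\qquad\beta_i(r)=\bar d_i(b_{r-1},b_r),\qquad\lambda_i(r)=\alpha_i(r)+2\eta\,\beta_i(r).\]
Note that $\lambda_i(r)\le2$. Averaging parts (3) and (2) of that lemma over $j$, we get
\[\bar d_i(b_s,b_t)\le\sum_{s<r\le t}\alpha_i(r)+2R+3,\qquad\bar d_i(b_s,b_t)=\sum_{s<r\le t}\beta_i(r).\]
Multiply the first relation by $1-\eta$ and the second by $2\eta$, and add them. By \eqref{eq:share} and \eqref{eq:R},
\[d_{g(i)j}(\hat gb_s,\hat gb_t)\le\sum_{s<r\le t}\lambda_i(r)+2(R-2).\]
Lemma \ref{lem:select}, applied in each tree, now gives points $z_s\in P$ with
\[d_{g(i)j}(z_s,\hat gb_s)\le R-2,\qquad d_{g(i)j}(z_{s-1},z_s)\le\lambda_i(s).\]

Join $z_{s-1}$ to $z_s$ by moving at constant speed in each tree. This segment stays in the $d_\infty$-ball of radius $R$ about $\hat gb_s\in V_0$, and that ball is a subcomplex of $\QQ$. We obtain a path in $\QQ$ from $z_0$ to $z_m$. With the convention $1/\infty=0$, its $d_p$-length is at most
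\[\sum_rN^{1/p}\|(\alpha_i(r))_i\|_p+2\eta\sum_rN^{1/p}\|(\beta_i(r))_i\|_p.\]

Replacing $N$ entries of a vector by their average does not increase its $\ell^p$ norm. So the first sum is at most $\ell$, by Lemma \ref{lem:track}(1). For the second, monotonicity and H\"older's inequality give
\[\sum_rN^{1/p}\|(\beta_i(r))_i\|_p\le N^{1/p-1}d_1(u,v)\le N^{1/p-1}(\chi N)^{1-1/p}\,\ell\le\chi\ell.\]
The path therefore has length at most $(1+2\eta\chi)\ell=(1+\ep)\ell$. Its ends are joined in $\QQ$ to $\hat gu$ and $\hat gv$ by segments of length at most $\chi NR$. This proves \eqref{eq:goal}.\qed

\section{Proofs of main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Part (1) is Theorem \ref{thm:trees} with $N=n+1$, and part (2) is Theorem \ref{thm:exact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ be an orbit of the action in Theorem \ref{thm:HP}. It is coarsely connected because $G$ is finitely generated. Since the orbit map is quasimedian, it takes the coarse median of a triple to a $c$-center, for a uniform $c$. So Theorem \ref{thm:global} applies, and we compose its map with the orbit map. The result is a quasi-isometry, and it is quasimedian by Lemma \ref{lem:median}(3). Part (1) follows from Theorem \ref{thm:global}(1), because $d$ is $G$-invariant. Part (2) is Theorem \ref{thm:global}(2).
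\end{proof}

For the two corollaries, fix a map $\pi:\QQ^{(0)}\to G$ such that $\Phi\circ\pi$ is at bounded distance from the identity.

\begin{proof}[Proof of Corollary \ref{cor:action}]
Let $K$ be an infinite set with $|K|\ge|\QQ^{(0)}|$. For each $g\in G$, attach $|K|$ pendant edges at $\Phi(g)$, and extend $\pi$ by sending their free ends to $g$. The new complex $\QQ'$ is a finite-dimensional CAT(0) cube complex, and it contains $\QQ$ isometrically for each $d_p$. All fibers of $\pi$ now have cardinality $|K|$, so we can identify the vertex set of $\QQ'$ with $G\times K$ in such a way that $\pi$ is the projection to $G$.

Let $G$ act on the first coordinate. This action is free, and each vertex $(g,k)$ is uniformly close to $\Phi(g)$. The remaining assertions follow from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hulls}]
Define $g_*:\QQ^{(0)}\to\QQ^{(0)}$ by $g_*u=\Phi(g\pi(u))$. Apply Theorem \ref{thm:main} to $g$ and $g^{-1}$. It shows that $g_*$ is a rough isometry for $d_1$, and has multiplicative constant $1+\ep$ for each $d_p$, with uniform additive constants and with coarse inverse $(g^{-1})_*$. By Lemma \ref{lem:median}(3), it preserves medians up to uniform error. Convex subcomplexes are isometrically embedded for each $d_p$. By symmetry, it therefore suffices to show that $g_*$ takes each vertex $z$ of $\QQ_F$ uniformly close to $\QQ_{F'}$.

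In each of the $\chi N$ trees, the coordinate of $z$ lies in the subtree spanned by $\Phi(F)$. So for each tree there are $f,f'\in F$ such that $\mu(\Phi(f),\Phi(f'),z)$ agrees with $z$ in that tree. Moreover, $\mu(w,w',z)$ agrees with $z$ in every tree where $w$ or $w'$ does. Thus $z$ is obtained from points of $\Phi(F)$ by fewer than $2\chi N$ applications of the operation $\mu(\cdot,\cdot,z)$.

It follows that $g_*z$ is uniformly close to a vertex obtained from points of $\Phi(F')$ by applications of $\mu(\cdot,\cdot,g_*z)$. By convexity, this vertex lies in $\QQ_{F'}$.
\end{proof}

\end{document}
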